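\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{LY}{Lucchesi--Younger theorem}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Feedback vertex sets in planar digraphs: a short proof]{Feedback
  vertex sets in planar digraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Esperet, Lemoine and Maffray bounded the number of vertices needed to
  meet all directed cycles of an $n$-vertex planar digraph of digirth $g$
  by $\tfrac{5n-5}9$ for $g=4$, by $\tfrac{2n-5}4$ for $g=5$, and by
  $\tfrac{2n-6}g$ for $g\ge 6$. We give a one-page proof of these bounds.
  It applies the Lucchesi--Younger theorem once and Euler's formula once,
  and it also yields the stronger bound $\tfrac{n-2}{g-2}$ of Dreyer,
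  Pinlou and Valicov.
\end{abstract}

\maketitle

A set of vertices meeting every directed cycle of a digraph $G$ is called a
\emph{feedback vertex set}, and we write $\tau(G)$ for the least size of
such a set. We say that $G$ has \emph{digirth at least $g$} if none of its
directed cycles has fewer than $g$ arcs. Let $f_g(n)$ be the largest value
of $\tau(G)$ among the $n$-vertex planar digraphs of digirth at least $g$.
Knauer, Valicov and Wenger~\cite{KVW17} constructed examples with
$\tau(G)=\tfrac{n-1}{g-1}$. Golowich and Rolnick~\cite{GR15} used the
Lucchesi--Younger theorem to obtain $f_g(n)\le\tfrac{3n-6}g$, and Esperet,
Lemoine and Maffray~\cite{ELM17} improved on this with the three bounds
in~\eqref{eq:elm} below. Recently, Dreyer, Pinlou and
Valicov~\cite{DPV26} proved the stronger bound~\eqref{eq:dpv}. For $g=4$,
Li and Mohar~\cite{LM17} had obtained $f_4(n)\le\tfrac n2$, and
Dreyer~\cite{Dre26} has since shown that $f_4(n)\le\tfrac{6n-8}{13}$.

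The purpose of this note is to give a short proof of the bounds
of~\cite{ELM17} and~\cite{DPV26}.

\begin{thm}\label{th:main}
Let $n\ge 3$. Then
\begin{equation}\label{eq:elm}
f_4(n)\le \tfrac{5n-5}9,\qquad f_5(n)\le \tfrac{2n-5}4,\qquad
f_g(n)\le \tfrac{2n-6}g\quad\text{for all } g\ge 6.
\end{equation}
Moreover, for all $g\ge 3$,
\begin{equation}\label{eq:dpv}
f_g(n)\le \tfrac{n-2}{g-2}.
\end{equation}
\end{thm}

Apart from Euler's formula, the only result we quote is the following
classical theorem~\cite{LY78}, in the same planar form as
in~\cite{GR15,ELM17}.

\begin{LY}
In a planar digraph, the minimum size of a set of arcs meeting every
directed cycle equals the maximum number of pairwise arc-disjoint directed
cycles.
\end{LY}

In~\cite{ELM17} this theorem is applied to $G$ itself, and the work lies in
bounding the number of arc-disjoint cycles: they are uncrossed and arranged
in a forest, and the regions between them are sorted into three types and
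counted with an auxiliary planar graph. In~\cite{DPV26} the theorem is
replaced by a new analogue, proved for the purpose, which concerns packings
whose arcs alternately enter and leave each vertex. We apply the classical
theorem to a slight modification of $G$, in which the number of
arc-disjoint cycles is bounded by the pigeonhole principle. The way the
cycles lie in the plane then plays no role.

\medskip

In the next two lemmas, $G$ is a non-empty digraph embedded in the plane,
with $n$ vertices and digirth at least $g\ge 3$, in which every vertex has
both an entering and a leaving arc. A \emph{block} at a vertex $v$ is a
maximal set of arcs that enter $v$ and are consecutive in the cyclic order
around $v$. Thus each arc belongs to exactly one block, located at its
head. Let $b$ be the total number of blocks of $G$.

The first lemma is a planar variant of the standard vertex-splitting
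reduction from feedback vertex sets to feedback arc sets.

\begin{lem}\label{lem:split}
We have $\tau(G)\le b/g$.
\end{lem}

\begin{proof}
For each vertex $v$ and each block $B$ at $v$, create a new vertex $x_B$,
make the arcs of $B$ end at $x_B$ instead of $v$, and add a \emph{special}
arc from $x_B$ to $v$ (see Figure~\ref{fig:split}). Since the arcs of each
block are consecutive, the resulting digraph $G'$ is planar. It has $b$
special arcs.

Each arc $uv$ of $G$ has become a path $u\,x_B\,v$ whose second arc is
special. In this way the directed cycles of $G'$ correspond exactly to
those of $G$, so each of them contains at least $g$ special arcs. Hence
$G'$ has at most $b/g$ pairwise arc-disjoint directed cycles. By the
Lucchesi--Younger theorem, some set $A$ of at most $b/g$ arcs meets every
directed cycle of $G'$. Each arc of $A$ has exactly one end in $V(G)$, and
these ends meet every directed cycle of $G$.
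\end{proof}

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[>=stealth,
    vold/.style={circle,fill,inner sep=1.8pt},
    vnew/.style={circle,draw,inner sep=1.8pt}]
  \node[vold,label=60:$v$] (v) at (0,0) {};
  \foreach \a in {150,180,210,20,-20} {\draw[->] (\a:1.8) -- (v);}
  \foreach \a in {90,250,290} {\draw[->] (v) -- (\a:1.3);}
  \node at (3,0) {$\Longrightarrow$};
  \begin{scope}[xshift=6cm]
    \node[vold,label=60:$v$] (w) at (0,0) {};
    \node[vnew] (x) at (180:0.9) {};
    \node[vnew] (y) at (0:0.9) {};
    \foreach \a in {150,180,210} {\draw[->] (\a:1.8) -- (x);}
    \foreach \a in {20,-20} {\draw[->] (\a:1.8) -- (y);}
    \foreach \a in {90,250,290} {\draw[->] (w) -- (\a:1.3);}
    \draw[->,very thick] (x) -- (w);
    \draw[->,very thick] (y) -- (w);
  \end{scope}
\end{tikzpicture}
\caption{A vertex with two blocks, in $G$ and in $G'$. The special arcs
  are bold.\label{fig:split}}
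\end{center}
\end{figure}

The second lemma is a count of sign changes, of the kind that goes back to
Cauchy's rigidity theorem. Lokshtanov, Saurabh and Xue~\cite{LSX26} count
the same corners, under the same names, in an algorithmic setting. The case
where every corner is alternating is the Euler count used in~\cite{DPV26}.

\begin{lem}\label{lem:count}
We have $b/g\le \tfrac{n-2}{g-2}$.
\end{lem}

\begin{proof}
Let $G$ have $m$ arcs and $f$ faces. A \emph{corner} is the angle between
two consecutive arcs around a vertex. There are $2m$ corners, and each lies
in one face. A corner is \emph{alternating} if one of its arcs enters the
vertex and the other leaves it, and \emph{consistent} otherwise. The
alternating corners are precisely those at the two ends of a block, so
there are $2b$ alternating corners and $2m-2b$ consistent ones.

A boundary walk of a face switches between following arcs forwards and
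following them backwards exactly at its consistent corners. As the walk is
closed, it has an even number of these. If it has none, then its arcs form
a closed directed walk, whose length is at least $g$. So every face
contains at least two consistent corners or at least $g$ alternating
corners, and therefore
\[
f\le (m-b)+\tfrac{2b}g .
\]
Euler's formula gives $n-m+f\ge 2$, whether or not $G$ is connected. Hence
$n-2\ge m-f\ge (g-2)\,\tfrac bg$.
\end{proof}

The theorem follows by combining the two lemmas.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $G$ be a planar digraph with $n\ge 3$ vertices and digirth at least
$g\ge 3$. All the stated bounds are non-negative, so we may assume that $G$
has a directed cycle, and in particular that $n\ge g$. Repeatedly delete
vertices with no entering arc or no leaving arc. This destroys no directed
cycle, and leaves a non-empty digraph on at most $n$ vertices to which
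Lemmas~\ref{lem:split} and~\ref{lem:count} apply. Thus
$\tau(G)\le\tfrac{n-2}{g-2}$, which proves~\eqref{eq:dpv}.

For $n\ge g$, this bound is at most the corresponding one
in~\eqref{eq:elm}. Indeed, for $g=4$ and $g=5$ the differences are
\[
\tfrac{5n-5}9-\tfrac{n-2}2=\tfrac{n+8}{18}>0
\qquad\text{and}\qquad
\tfrac{2n-5}4-\tfrac{n-2}3=\tfrac{2n-7}{12}>0,
\]
and for $g\ge 6$ we have
\[
\tfrac{2n-6}g-\tfrac{n-2}{g-2}
=\tfrac{(g-4)(n-g)+(g-2)(g-6)}{g(g-2)}\ge 0. \qedhere
\]
\end{proof}

\section*{Final remark}

The same argument gives the second upper bound of~\cite{DPV26}. Let $G$ be
a strongly connected plane digraph without parallel arcs, with $n\ge 3$
vertices, $m$ arcs, $f$ faces and digirth at least $g\ge 4$. Let $d$ be the
number of faces with no consistent corner. The proof of
Lemma~\ref{lem:count} shows that $f\le (m-b)+d$, that is, $b\le n-2+d$.
Lemma~\ref{lem:split} then gives
\[
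\tau(G)\le \tfrac{n-2+d}{g}.
\]
As in~\cite{DPV26}, summing the degrees of the faces gives
$2m\ge gd+3(f-d)$, so $(g-3)d\le 3n-6-m$ by Euler's formula. It follows
that $\tau(G)\le \tfrac{n-2}{g-3}-\tfrac{m}{g(g-3)}$.

\end{document}
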